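\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\cA{{\mathcal A}} \def\cC{{\mathcal C}} \def\cV{{\mathcal V}}
\def\bbZ{\mathbb Z} \def\bbQ{\mathbb Q}
\def\fg{\mathfrak g} \def\la{\lambda} \def\ka{\kappa}
\def\bo{\mathbf 0} \def\ri{\mathrm i}
\def\ch{\mathrm{ch}} \def\qdim{\mathrm{qdim}} \def\Hom{\mathrm{Hom}}
\numberwithin{equation}{section}

\title{A short proof of the level bound for exceptional quantum subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conformal extensions of the vertex operator algebra attached to a simple Lie algebra $\fg$ at level $k$ are called quantum subgroups. Gannon proved that they are all simple-current extensions once $k$ exceeds a threshold $K(\fg)\in O(\mathrm{rank}(\fg)^{3+\epsilon})$. We give a short proof, uniform in $\fg$. It rests on one application of the braid relation, an estimate on a sum of squared sines, and the irreducibility of cyclotomic polynomials. It needs neither the modular category of local modules, nor the Galois action on modular data, nor the classification of fusion subcategories. In a last section we show that the $\epsilon$ can be dropped.
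\end{abstract}

\section{Introduction}

A simple Lie algebra $\fg$ and a level $k\in\bbZ_{>0}$ determine a rational vertex operator algebra (VOA) $\cV(\fg,k)$, the chiral algebra of a Wess-Zumino-Witten model. Its modules form a modular fusion category $\cC(\fg,k)$. To classify the full conformal field theories built on $\cV(\fg,k)$, one must first know its conformal extensions. These are the same as the connected \'etale algebras $\cA$ in $\cC(\fg,k)$ \cite{KO,HKL}, also called \textit{quantum subgroups}. When every simple summand of $\cA$ is invertible, $\cA$ is a \textit{simple-current extension}. Otherwise it is \textit{exceptional}.

For $\fg=A_1$, exceptional quantum subgroups occur only at $k=10$ and $28$ \cite{CIZ,KO}. Ocneanu \cite{Oc} announced that such finiteness is a general phenomenon, and Schopieray \cite{Sch} obtained explicit bounds in rank 2. The general result is due to Gannon \cite{Ga}:

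\medskip\noindent\textbf{Main Theorem.} \textit{To each simple $\fg$ one can attach a number $K(\fg)$ such that $\cC(\fg,k)$ has no exceptional quantum subgroup when $k>K(\fg)$. These numbers can be chosen in $O(r^{3+\epsilon})$ for every $\epsilon>0$, as the rank $r$ of $\fg$ tends to infinity.}\medskip

To our knowledge the proof in \cite{Ga} is the only one so far; see \cite{EMK} for a recent account of the area. It uses the theorem that the local $\cA$-modules form a modular category, whose modular data is intertwined with that of $\cC(\fg,k)$ by the branching rules. The Galois symmetry \cite{CG} of both categories then places a certain small weight inside a local module. By a lemma of Ocneanu the induction of that weight is simple, hence local, so the weight centralizes $\cA$. Finally, Sawin's type-by-type classification \cite{Sa} of the fusion subcategories of $\cC(\fg,k)$ shows that $\cA$ consists of simple-currents.

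We work instead with the ordinary character of the Lie group representation having the same highest weights as $\cA$. Its value at $g=\exp(-2\pi\ri\rho/(k+h^\vee))$ is the quantum-dimension of $\cA$, so is positive. We show directly that if $\cA$ is exceptional, then the character vanishes at $g^\ell$ for every $\ell\ge2$ up to about $\sqrt{k/r^3}$. No such $\ell$ can be coprime to the order of $g$, and this bounds $k$.

The choice of test weight, and the idea of reaching it by Galois conjugation, are Gannon's. The estimate opening the proof of Proposition 3.3 is the one behind Ocneanu's Lemma (see \cite{Sch} and Lemma 4.1 of \cite{Ga}), and that proposition is a case of Corollary 4.5 of \cite{Ga}, restated through the $S$-matrix. Our contribution is its proof. A braid computation (Lemma 3.1) replaces the theory of local modules and branching rules. A sum of squared sines (Lemma 3.2) replaces Sawin's classification. Galois theory is then needed only for a single cyclotomic integer. No result of \cite{Ga} is assumed. We should add that the criterion in \cite{Ga} has better constants than our Theorem 3.4, which matters for the low rank classifications carried out there.

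Section 2 recalls standard facts, and Section 3 is the whole proof. Section 4, which is not needed for the Main Theorem, dispenses with Galois conjugation altogether and improves the bound to $O(r^3)$.

\subsection{Notation and terminology}

\noindent $(\la|\mu)$, $|\la|$ \ invariant form and its norm; long roots have $|\alpha|^2=2$

\noindent $\rho$, $h^\vee$ \ Weyl vector, dual Coxeter number; $|\rho|^2=h^\vee\dim\fg/12\in O(r^3)$

\noindent $\ka=k+h^\vee$ \ shifted level

\noindent $V_\la$ \ simple $\fg$-module with dominant integral highest weight $\la$

\noindent $\ch_\la(x)=\sum_\beta e^{-2\pi\ri(\beta|x)}$ \ its character ($\beta$ runs over its weights, with multiplicity)

\noindent $x_\la=(\la+\rho)/\ka$

\noindent $\bo$, $\psi$ \ zero weight (the tensor unit) and highest root (so $V_\psi=\fg$)

\noindent $c_{X,Y}$, $\omega_{X,Y}=c_{Y,X}c_{X,Y}$ \ braiding and double braiding

\section{Background}

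\subsection{The categories $\cC(\fg,k)$}

For this subsection see \cite{BK} and Chapter 13 of \cite{Kac}. The simple objects of $\cC=\cC(\fg,k)$ are labelled by the set $P_+^k$ of weights $\la$ with $0<(\alpha|x_\la)<1$ for all roots $\alpha>0$. The ribbon twist of $\la$ is $e^{2\pi\ri h_\la}$, where $h_\la=(|\la+\rho|^2-|\rho|^2)/(2\ka)$. The $S$-matrix is symmetric and invertible, and obeys the Kac-Peterson formula
\begin{equation}\label{KP}S_{\la,\mu}/S_{\bo,\mu}=\ch_\la(x_\mu)\,.\end{equation}
This scalar is the partial quantum trace of $\omega_{\la^*,\mu}$ over the first factor. (We only trace over self-dual objects, so the convention about $\la^*$ is immaterial.) The quantum-dimensions are
\begin{equation}\label{qdim}\qdim(\la)=\ch_\la(x_\bo)=\prod_{\alpha>0}\frac{\sin\pi(\alpha|x_\la)}{\sin\pi(\alpha|x_\bo)}>0\,.\end{equation}
By positivity, $\qdim(\la)=1$ forces $\la\otimes\la^*\cong\bo$, i.e.\ $\la$ is a simple-current.

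By Verlinde's formula, the maps $\la\mapsto\ch_\la(x_\nu)$, $\nu\in P_+^k$, are the characters of the fusion ring. Hence the fusion product $\la\otimes\mu$ decomposes exactly as $V_\la\otimes V_\mu$ does, provided all highest weights of the latter lie in $P_+^k$.

We say that $X$ \textit{centralizes} $Y$ if $\omega_{X,Y}=1$. This relation is symmetric, and the objects centralizing $Y$ are closed under summands, tensor products and duals.

\subsection{\'Etale algebras}

Let $\cA=\bigoplus_\la Z_\la\la$ be a quantum subgroup, i.e.\ a commutative separable algebra in $\cC$ with $Z_\bo=1$. Write $m$ for its multiplication, $\iota$ for its unit, and $\tau:\cA\to\bo$ for the map with $\tau\iota=1$. Put
$$\ch_\cA=\sum_\la Z_\la\,\ch_\la\,.$$

We need two basic facts. First, $\cA$ has trivial twist (Lemma 2.2.4 of \cite{Sch}, credited there to Ostrik): $h_\la\in\bbZ$ whenever $Z_\la\ne0$. For a VOA extension this just says that the grading is integral. Secondly, the pairing $\tau m$ is nondegenerate (Remark 3.4 of \cite{DMNO}), so $\cA\cong\cA^*$ is a Frobenius algebra.

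Thus the transpose $\Delta:\cA\to\cA\otimes\cA$ of $m$ is a map of left $\cA$-modules. Commutativity and its transpose read
\begin{equation}\label{comm}m\,c_{\cA,\cA}=m\,,\qquad c_{\cA,\cA}\,\Delta=\Delta\,.\end{equation}
Because the twist is trivial, the cap $\tau m$ and the cup $\Delta\iota$ compute quantum traces over $\cA$ (Lemma 1.13 of \cite{KO}).

\section{The underlying theorems}

\subsection{The algebra constraint}

An automorphism of a finite field extension which has nonzero trace is the identity. Our first lemma is a braided analogue. The operator $P_+$ in its proof is, up to scale, the projector onto local modules from Section 4 of \cite{KO}, though we won't need to know this.

\medskip\noindent\textbf{Lemma 3.1.} \textit{Let $\cA$ be a quantum subgroup and $\mu\in P_+^k$. If $\Hom_\cC(\mu\otimes\mu^*,\cA)$ is one-dimensional and $\ch_\cA(x_\mu)\ne0$, then $\mu$ centralizes $\cA$.}

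\medskip\noindent\textit{Proof.} Write $\omega=\omega_{\cA,\mu}$, and define endomorphisms of $\cA\otimes\mu$ by
$$P_\pm=(m\otimes1_\mu)\,(1_\cA\otimes\omega^{\pm1})\,(\Delta\otimes1_\mu)\,.$$
Each of the three factors is a map of left $\cA$-modules. Since
$$\mathrm{End}_\cA(\cA\otimes\mu)\cong\Hom_\cC(\mu,\cA\otimes\mu)\cong\Hom_\cC(\mu\otimes\mu^*,\cA)\,,$$
both $P_\pm$ are scalars. Now $(\tau\otimes1)P_+(\iota\otimes1)$ is the partial trace of $\omega$ over $\cA$. So $P_+=\ch_\cA(x_\mu)\ne0$, by \eqref{KP}.

On a triple tensor product, let $b_1$ braid the first two factors and $b_2$ the last two. Then $1_\cA\otimes\omega=b_2^2$ and $\omega_{\cA\otimes\cA,\mu}=b_2b_1^2b_2$. Using in turn the naturality of the double braiding, the braid relation $b_2^{-1}b_1b_2=b_1b_2b_1^{-1}$, and \eqref{comm}, we get
$$P_-\,\omega=(m\otimes1)\,b_2^{-1}b_1^2b_2\,(\Delta\otimes1)=(m\otimes1)\,b_1b_2^2b_1^{-1}\,(\Delta\otimes1)=P_+\,.$$
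Hence $P_-\ne0$ and $\omega$ is a scalar. It is $1$ on the summand $\bo\otimes\mu$, so $\omega=1$. \textit{QED to Lemma 3.1}

\subsection{Recognizing simple-currents}

At large level, the adjoint character is enough to detect simple-currents.

\medskip\noindent\textbf{Lemma 3.2.} \textit{Suppose $\ka\ge8|\rho|^2$. If $\la\in P_+^k$ has $\ch_\psi(x_\la)=\ch_\psi(x_\bo)$, then $\la$ is a simple-current.}

\medskip\noindent\textit{Proof.} We have $\ch_\psi(x)=\dim\fg-4\sum_{\alpha>0}\sin^2\pi(\alpha|x)$, and $\sum_{\alpha>0}(\alpha|x_\bo)=2|\rho|^2/\ka\le1/4$. So
\begin{equation}\label{sines}\sum_{\alpha>0}\sin^2\pi(\alpha|x_\la)=\sum_{\alpha>0}\sin^2\pi(\alpha|x_\bo)\le\frac{\pi^2}{16}<\sin^2\frac\pi3\,.\end{equation}
Thus each $(\alpha|x_\la)$ is at distance less than $1/3$ from an integer.

Define $z$ by letting $(\alpha_i|z)$ be the integer nearest to $(\alpha_i|x_\la)$, for each simple root $\alpha_i$. Then $|(\alpha|x_\la-z)|<1/3$ for all $\alpha>0$, by induction on height: adding a simple root gives a number of absolute value less than $2/3$, and $0$ is the only integer that can lie within $1/3$ of it.

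Coroots are integer multiples of roots, so $z$ is a weight, and so is $\ka(x_\la-z)$. The latter is orthogonal to no root, because $(\alpha|x_\la)\notin\bbZ$. Its dominant Weyl conjugate is therefore $\nu+\rho$ for some dominant $\nu$. The Weyl group permutes the positive roots up to sign, so the numbers $\sin\pi(\alpha|x_\nu)$, $\alpha>0$, are a permutation of the numbers $\sin\pi(\alpha|x_\la)$, and
$$0<(\alpha|x_\bo)\le(\alpha|x_\nu)<1/3\qquad\forall\alpha>0\,.$$
As $\sin^2\pi t$ is strictly increasing on $[0,1/3]$, the equality in \eqref{sines} forces $\nu=\bo$. Now \eqref{qdim} gives $\qdim(\la)=1$. \textit{QED to Lemma 3.2}

\subsection{The proof of the Main Theorem}

Call a dominant weight $\mu$ \textit{small} if $2|\mu|+|\rho|<\sqrt{2\ka}$.

\medskip\noindent\textbf{Proposition 3.3.} \textit{Let $\cA$ be an exceptional quantum subgroup, where $\ka\ge8|\rho|^2$. Then each small $\mu\ne\bo$ lies in $P_+^k$ and satisfies $\ch_\cA(x_\mu)=0$.}

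\medskip\noindent\textit{Proof.} Let $\nu$ be dominant with $|\nu|\le2|\mu|$, so that $|\nu+\rho|^2<2\ka$. Note that $\ka\ge8|\rho|^2\ge4$. Then $(\alpha|\nu+\rho)<2\sqrt\ka\le\ka$ for all roots $\alpha$, so $\nu\in P_+^k$. If $\nu\ne\bo$ then also $0<h_\nu<1$, so $Z_\nu=0$.

This applies to $\mu$, to $\mu^*$, and to every highest weight of $V_\mu\otimes V_\mu^*$, since the weights of $V_\mu$ have norm at most $|\mu|$. Hence $\mu\otimes\mu^*$ decomposes as $V_\mu\otimes V_\mu^*$ does, and $\Hom_\cC(\mu\otimes\mu^*,\cA)$ is one-dimensional. Moreover $\psi$ is a summand of $\mu\otimes\mu^*$, because $\fg$ embeds in $\mathrm{End}(V_\mu)$.

Suppose $\ch_\cA(x_\mu)\ne0$. By Lemma 3.1, $\mu$ centralizes $\cA$, and hence so does $\psi$. For each simple summand $\la$ of $\cA$, tracing $\omega_{\psi,\la}=1$ over $\psi$ gives $\ch_\psi(x_\la)=\qdim(\psi)=\ch_\psi(x_\bo)$. By Lemma 3.2 all these $\la$ are simple-currents, so $\cA$ is not exceptional. \textit{QED to Proposition 3.3}\medskip

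For example, take the exceptional algebra $\cA=\bo\oplus(6)$ of $A_1$ at level 10. The nonzero small weights are $(1)$ and $(2)$, and $\ch_\cA(x_\mu)=0,0,2$ for $\mu=(1),(2),(3)$.

\medskip\noindent\textbf{Theorem 3.4.} \textit{If $\ka\ge2\ell^2|\rho|^2$ for some integer $\ell\ge2$ coprime to $6\ka$, then every quantum subgroup of $\cC(\fg,k)$ is a simple-current extension.}

\medskip\noindent\textit{Proof.} Suppose $\cA$ is exceptional. The weight $\mu=(\ell-1)\rho$ is nonzero and small, and $x_\mu=\ell x_\bo$. So $\ch_\cA(\ell x_\bo)=0$ by Proposition 3.3.

For any weight $\beta$ we have $12(\beta|\rho)=6\sum_{\alpha>0}(\beta|\alpha)\in\bbZ$, since one of $\alpha,2\alpha,3\alpha$ is a coroot. Hence there is an $f\in\bbZ[t,t^{-1}]$ with $\ch_\cA(jx_\bo)=f(\xi^j)$ for all $j\in\bbZ$, where $\xi=e^{-2\pi\ri/(12\ka)}$. Both $\xi$ and $\xi^\ell$ are primitive $12\ka$-th roots of unity, so they are conjugate over $\bbQ$. Thus $f(\xi^\ell)=0$ implies $f(\xi)=0$. But $f(\xi)=\qdim(\cA)>0$. \textit{QED to Theorem 3.4}

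\medskip\noindent\textit{Proof of the Main Theorem.} Suppose $\cC(\fg,k)$ has an exceptional quantum subgroup, and let $\ell$ be the least prime not dividing $6\ka$. The product of the primes below $\ell$ divides $6\ka$. By Chebyshev's estimate (Theorem 414 of \cite{HW}), there is an $a>0$ with $\sum_{p\le x}\log p\ge ax$ for all $x\ge2$. So $\ell\le C\log\ka$ for an absolute constant $C$, and Theorem 3.4 gives
$$\ka<2C^2\,|\rho|^2\,(\log\ka)^2\,.$$
This bounds $\ka$ for each $\fg$. Since $|\rho|^2\in O(r^3)$, it gives $\ka\in O(r^3\log^2r)$ as $r\to\infty$. \textit{QED to the Main Theorem}

\section{Removing the $\epsilon$}

Proposition 3.3 says that the summands of an exceptional $\cA$ give a quadrature rule for class functions on the compact group, i.e.\ a weighted design in the spirit of \cite{DGS}. Because the $Z_\la$ are integers, the nodes of this rule are too heavy for it to be very accurate. We see this by testing it on an analogue of Jackson's kernel from approximation theory. We make no effort with the constants.

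\medskip\noindent\textbf{Theorem 4.1.} \textit{The thresholds $K(\fg)$ can be chosen in $O(r^3)$.}

\medskip\noindent\textit{Proof.} Let $\cA$ be exceptional. We may assume $\ka\ge288|\rho|^2$. Let $\ell$ be the largest integer with $\ka\ge288\ell^2|\rho|^2$. Then $\ka<1152\ell^2|\rho|^2$, so it suffices to bound $\ell$ by an absolute constant.

Let $n$ be the number of positive roots, and put $D(x)=\prod_{\alpha>0}4\sin^2\pi(\alpha|x)$. Then $S_{\bo,\la}^2=D(x_\la)/I$, where $I$ is $\ka^r$ times the Gram determinant of the simple coroots (\S13.8 of \cite{Kac}). By Hadamard's inequality, $I\le(6\ka)^r$. Integrals will be over the alcove $\Omega=\{x\,|\,0<(\alpha|x)<1\ \forall\alpha>0\}$, with Lebesgue measure of total mass $1/|W|$, where $W$ is the Weyl group. By Weyl's integration formula, the $\ch_\mu$ are orthonormal for the density $D$.

Put $s=S_{\bo,\bo}\,\qdim(\cA)$. Then $0<s\le1$, since $\qdim(\cA)^2$ is at most the global dimension $S_{\bo,\bo}^{-2}$ of $\cC$ (Corollary 3.32 of \cite{DMNO}). By \eqref{KP} and the symmetry of $S$, we have $\sum_\la Z_\la S_{\bo,\la}\ch_\mu(x_\la)=S_{\bo,\mu}\ch_\cA(x_\mu)$. So Proposition 3.3 gives
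\begin{equation}\label{quad}\sum_\la Z_\la S_{\bo,\la}\,G(x_\la)=s\int GD\end{equation}
for every linear combination $G$ of characters $\ch_\mu$ with $\mu$ small.

By the Weyl character and denominator formulas,
\begin{equation}\label{prod}\ch_{(\ell-1)\rho}(x)=\prod_{\alpha>0}\frac{\sin\pi\ell(\alpha|x)}{\sin\pi(\alpha|x)}\,.\end{equation}
Let $F(x)=D(\ell x)^2/D(x)^2$ be its fourth power. Both $F$ and $F^3D$ are $W$-invariant trigonometric polynomials, whose frequencies are weights of norm at most $(12\ell-10)|\rho|$. Dominant weights of such norm are small, so \eqref{quad} applies to both. Put $a_\la=S_{\bo,\la}F(x_\la)\ge0$. Since the $Z_\la$ are non-negative integers, $\sum Z_\la a_\la^3\le(\sum Z_\la a_\la)^3$. By \eqref{quad} and $s\le1$, this yields
\begin{equation}\label{cube}\int F^3D^2\le I\left(\int FD\right)^3.\end{equation}

We estimate both sides. Write $V=V_{(\ell-1)\rho}$. Then $\int FD$ is the sum of the squares of the multiplicities in $V\otimes V$. The multiplicity of $V_\nu$ there is at most that of the weight $\nu-(\ell-1)\rho$ in $V$. Each factor of \eqref{prod} is a geometric sum of $\ell$ terms, and the simple roots are linearly independent. So $\dim V=\ell^n$, and the weight multiplicities of $V$ are at most $\ell^{n-r}$. Hence $\int FD\le\ell^{2n-r}$.

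On the left of \eqref{cube}, keep only the region $\Omega/\ell$, where $D\le(2\pi/\ell)^{2n}$. Rescaling,
$$\int F^3D^2=\int\frac{D(\ell x)^6}{D(x)^4}\ge\Bigl(\frac\ell{2\pi}\Bigr)^{8n}\ell^{-r}\int D^6\ge\Bigl(\frac\ell{2\pi}\Bigr)^{8n}\ell^{-r}\,,$$
where the last step is H\"older's inequality with $\int D=1$. So \eqref{cube} gives $\ell^{2n+2r}\le(2\pi)^{8n}(6\ka)^r$. Substituting $\ka<1152\ell^2|\rho|^2$, we obtain
$$\ell^2\le(2\pi)^8\,\bigl(6912\,|\rho|^2\bigr)^{r/n}\,.$$
Since $n\ge r(r+1)/2$ and $|\rho|^2\in O(r^3)$, the right side is bounded independently of $\fg$. \textit{QED to Theorem 4.1}

\end{document}
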